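\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{index}
\newcommand{\Spinc}{\Spin^c}
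\newcommand{\dirac}{\partial \!\!\! \slash}
\newcommand{\Aav}{\hat A_G}

\begin{document}

\title{$\Spin$-structures and proper actions by arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Mathai extended the Atiyah--Hirzebruch vanishing theorem to proper, cocompact actions by connected Lie groups. For arbitrary Lie groups their theorem is false. We show that it always holds on an explicit subgroup of finite index, also in a form that does not require cocompactness. For the whole group, we identify the exact obstruction as the $K$-theoretic Euler class of a subgroup of $\GL(r,\Z)$. As a corollary, the vanishing theorem for the averaged $\hat A$-genus holds for every unimodular Lie group.
\end{abstract}

\tableofcontents

\section{Introduction}

Atiyah and Hirzebruch \cite{AH} showed that the equivariant index of the Dirac operator on a compact, connected $\Spin$-manifold is zero whenever a compact, connected Lie group acts nontrivially. In 2014, Hochs and Mathai \cite{HM} obtained the following noncompact version.

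\begin{theorem}\label{thm:HM}
Let $G$ be a connected Lie group and $K<G$ a maximal compact subgroup. Let $G$ act properly and cocompactly on a connected manifold $M$, and assume that $M$ and $G/K$ carry $G$-equivariant $\Spin$-structures. If some stabiliser is not maximal compact, then
\[
\ind_G(\dirac_M)=0\quad\in K_\bullet(C^*_rG).
\]
\end{theorem}

Their proof is by induction from a compact slice. This method was developed further by Guo, Mathai and Wang \cite{GMW} for almost complex manifolds, and by Han and Mathai \cite{HanM} for the Witten genus and elliptic genera. For compact connected groups, the Atiyah--Hirzebruch theorem had been extended to higher $\hat A$-genera by Browder and Hsiang \cite{BH} (see also \cite{RW}), and to the $K$-theoretic index of a family by Liu, Ma and Zhang \cite{LMZ}.

Connectedness of $G$ cannot simply be omitted from Theorem \ref{thm:HM}. Let $M$ be the hexagonal flat $2$-torus with its translation invariant $\Spin$-structure, and let $G=M\rtimes\Z/3$. The harmonic spinors are the constant ones. So the index is the difference of the two nontrivial characters of $\Z/3$, which is nonzero. (In particular, the version for almost connected groups quoted in the introduction of \cite{HanM} needs a further hypothesis. Corollary \ref{cor:almost} gives the exact one.)

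The purpose of this paper is to find out what is true for all Lie groups. Theorem \ref{thm:virtual} says that the index vanishes on a subgroup of finite index, which depends only on $G$ and equals $G$ if $G$ is connected. Theorem \ref{thm:exact} is a necessary and sufficient condition for vanishing on $G$ itself. Both rest on Theorem \ref{thm:local}, which holds without cocompactness. None of the three assumes that $G/K$ is $\Spin$. Consequences in differential geometry are collected in Corollary \ref{cor:Ahat}.

Several ideas in the proofs come from elsewhere. The deformation of a Dirac operator by a Killing vector field is due to Witten \cite{Witten}, and was used in \cite{Taubes,LMZ}. We apply it for all directions in a torus at once, because there need not be an invariant direction. Our treatment of the Euler class adapts an argument of Sullivan \cite{Sullivan} to equivariant $K$-theory, and plays off two primes against each other as in \cite{DS}. The examples that prove necessity are built with Leary's metric Kan--Thurston theorem \cite{Leary}.

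\section{Results and applications}\label{sec:results}

Throughout, $G$ is a second countable Lie group, with any number of components. Its identity component is $G_0$, and $K<G_0$ is a maximal compact subgroup. By an \emph{action} we mean a smooth, proper action by $G$ on a connected manifold $M$ with a $G$-equivariant $\Spin$-structure, unless stated otherwise. The Dirac operator has a class in the equivariant $K$-homology group
\[
K^G_\bullet(M)=KK^G_\bullet(C_0(M),\C).
\]
If $M/G$ is compact, the assembly map \cite{BCH} takes this class to $\ind_G(\dirac_M)\in K_\bullet(C^*_rG)$.

Extending the terminology of \cite{HM}, we call the action \emph{properly trivial} if every stabiliser $(G_0)_m$ is maximal compact in $G_0$, and \emph{properly nontrivial} otherwise. So an action is properly trivial precisely if all $G_0$-orbits are contractible.

The group $G$ acts on $\pi_1(G_0)$ by conjugation. Set
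\[
G':=\ker\bigl(G\to\Aut(\pi_1(G_0)\otimes\Z/6)\bigr).
\]
This is an open normal subgroup of finite index.

\begin{theorem}\label{thm:virtual}
For every Lie group $G$ and every cocompact, properly nontrivial action by $G$ on $M$, one has
\[
\ind_{G'}(\dirac_M)=0\quad\in K_\bullet(C^*_rG').
\]
\end{theorem}

To describe the index for $G$ itself, we attach a torus to the action. Let $H<G$ be the normaliser of $K$. Choose a maximal torus $T_K<K$ and a system of positive roots, and let $B<H$ be the subgroup preserving both. Let $K_M$ be the intersection of those stabilisers $(G_0)_m$ that lie in $K$. It is normal in $H$. Set
\[
T:=T_K/(T_K\cap K_M),
\]
and let $\kt$ be the Lie algebra of $T$. We call $r:=\dim T$ the \emph{rank} of the action, and the image
\[
\Delta_M<\Aut(T)\cong\GL(r,\Z)
\]
of $B$ its \emph{monodromy group}. We will see in Section \ref{sec:slice} that the action is properly nontrivial if and only if $r\geq1$, and that $\pi_0(B)=\pi_0(G)$. So $G$ acts on $T$ and $\kt$ through $\pi_0(G)$.

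Let $\Delta<\GL(r,\Z)$ be any subgroup, acting on $\kt=\R^r$. By a \emph{finite $\Delta$-complex} we mean a $\Delta$-CW-complex with finite stabilisers and finitely many orbits of cells. Over such a complex $X$, the bundle $X\times\kt_\C$ has an invariant Hermitian metric, and hence a Thom class $\beta_X$ in equivariant $K$-theory with $\Delta$-compact supports. The \emph{Euler class} of $\kt$ over $X$ is
\[
e_X:=\beta_X|_{X\times\kt}\quad\in K^0_\Delta(X\times\kt).
\]
If $X\times\kt\to X$ has an equivariant $\Spinc$-structure, the Thom isomorphism turns $e_X$ into the usual $K$-theoretic Euler class, up to a unit.

\begin{theorem}\label{thm:exact}
Let $r,n\geq1$ be integers, and let $\Delta<\GL(r,\Z)$. The following are equivalent.
\begin{enumerate}
\item For every Lie group $G$, and every cocompact action by $G$ of rank $r$ with monodromy group contained in $\Delta$, one has
\[
n\cdot\ind_G(\dirac_M)=0.
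\]
\item For every finite $\Delta$-complex $X$, one has $n\cdot e_X=0$.
\end{enumerate}
\end{theorem}

The case $n=1$ says for which monodromy groups Theorem \ref{thm:HM} remains true.

Now drop cocompactness. By Proposition \ref{prop:slice}, one can write $M=G\times_HN$. Collapsing the $K$-orbits in $N$ gives a proper equivariant map
\[
q\colon M\to Z:=G\times_H(N/K)
\]
to a proper $G$-space with $Z/G=M/G$. If $G$ is connected, then $Z\cong G/K\times M/G$. Let $\varepsilon\colon C_0(\kt)\to\C$ be evaluation at zero.

\begin{theorem}\label{thm:local}
For every properly nontrivial action, cocompact or not, the class $q_*[\dirac_M]$ lies in the image of
\[
\varepsilon_*\colon KK^G_\bullet(C_0(Z),C_0(\kt))\to K^G_\bullet(Z).
\]
Its restriction to $K^{G'}_\bullet(Z)$ is zero.
\end{theorem}

The Euler class can be analysed explicitly, with the following outcome.

\begin{corollary}\label{cor:explicit}
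Consider a cocompact action of rank $r\geq1$.
\begin{enumerate}
\item One has $\ind_G(\dirac_M)=0$ in each of the following cases: $K/K_M$ is nonabelian; $\Delta_M$ fixes a nonzero vector; $\Delta_M$ is finite and each of its elements has eigenvalue $1$.
\item If every element of finite order in $\Delta_M$ has eigenvalue $1$, then $\ind_G(\dirac_M)$ has finite order. Any element of finite order in $\GL(r,\Z)$ without eigenvalue $1$ generates the monodromy group of an action whose index has infinite order.
\item If $\pi_0(G)$ is torsion-free, then $\ind_G(\dirac_M)$ has finite order, and every prime $p$ dividing this order satisfies $(p-1)\mid r$. Every power of every such prime divides the order for some action of rank $r$ with $\pi_0(G)$ torsion-free.
\end{enumerate}
\end{corollary}

For even $r$, the primes in the third point are those in the denominator of the $r$-th Bernoulli number. For groups with finitely many components, there is a criterion in terms of the group alone.

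\begin{corollary}\label{cor:almost}
Let $G$ be almost connected, with maximal compact subgroup $L$, and suppose that $G/L$ has a $G$-equivariant $\Spin$-structure. Then $\ind_G(\dirac_M)=0$ for all cocompact, properly nontrivial actions by $G$ if and only if every element of $\pi_0(G)$ has eigenvalue $1$ on every irreducible summand of the rational representation $\pi_1(G_0)\otimes\Q$.
\end{corollary}

The obstruction is invisible to the averaged $\hat A$-genus. Suppose that $G$ is unimodular and $M/G$ is compact. Let $\hat A_M$ be the $\hat A$-form of an invariant metric, and let $\varphi\in C_c^\infty(M)$ be nonnegative with $\int_G\varphi(g^{-1}m)\,\mathrm{d}g=1$ for all $m$. Then
\[
\Aav(M):=\int_M\varphi\,\hat A_M
\]
does not depend on these choices \cite{Wang}.

\begin{corollary}\label{cor:Ahat}
\begin{enumerate}
\item For every unimodular Lie group $G$ and every cocompact, properly nontrivial action by $G$, one has $\Aav(M)=0$.
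\item Let $M_0$ be a closed, connected, oriented Riemannian manifold whose universal cover $M$ is $\Spin$. If $\hat A(M_0)\neq0$, then all orbits of the identity component of the isometry group of $M$ are contractible.
\end{enumerate}
\end{corollary}

The isometries in the second point need not descend to $M_0$ or to a finite cover of it. For circle actions on $M_0$ itself, see \cite{Wiemeler}.

\begin{remark}
Our vanishing results are proved in $K$-homology, so they hold for maximal group $C^*$-algebras as well. Note that Theorem \ref{thm:exact} fixes $\Delta$ and lets $G$ vary. We do not claim that its condition is necessary for each individual group $G$, nor that the number $6$ in the definition of $G'$ is the least possible.
\end{remark}

\section{Slices for disconnected groups}\label{sec:slice}

We will use the structure theorem for an almost connected Lie group $G_1$ (see the appendix of \cite{Abels}). Every compact subgroup lies in a maximal one $K_1$, any two of these are conjugate, and $G_1/K_1$ is $K_1$-equivariantly diffeomorphic to a representation. In particular, $(G_1/K_1)^L$ is nonempty and contractible for every compact $L<G_1$.

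Applied to $G_0$, this shows that $G=G_0H$, and that $(H\cap G_0)/K=(G_0/K)^K$ is connected. So $H\cap G_0$ is the identity component $H_0$ of $H$.

The group $K$ acts transitively on the pairs of a maximal torus and a positive root system, with stabiliser $T_K$. Hence $H=KB$ and $K\cap B=T_K$. It follows that $G=G_0B$, and that $(B\cap G_0)/T_K\cong H_0/K$ is connected. Therefore $\pi_0(B)=\pi_0(G)$.

The following takes the place of Abels' slice theorem.

\begin{proposition}\label{prop:slice}
There is a closed, $H$-invariant submanifold $N\subset M$ such that the action map $G\times_HN\to M$ is a diffeomorphism. The group $K_M$ is the kernel of the action by $K$ on $N$.
\end{proposition}

\begin{proof}
We first show that $(G/H)^L$ is contractible for every compact $L<G$. The groups $G_1:=LG_0$ and $H_1:=H\cap G_1$ are almost connected, and $G/H=G_1/H_1$. Let $K_1<G_1$ be a maximal compact subgroup containing $K$. Then $K=K_1\cap G_0$ is normal in $K_1$, so $K_1$ is also a maximal compact subgroup of $H_1$. Consider the map
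\begin{equation}\label{eq:fixed}
(G_1/K_1)^L\to(G_1/H_1)^L.
\end{equation}
To study it near a point of the target, we may conjugate $L$ and assume that this point is $eH_1$. Let $\mathfrak m$ be an $L$-invariant complement to $\mathfrak h$ in $\mathfrak g$. Then $(\eta,hK_1)\mapsto\exp(\eta)hK_1$, for small $\eta\in\mathfrak m$ and $h\in H_1$, is an $L$-equivariant local trivialisation of $G_1/K_1\to G_1/H_1$. So \eqref{eq:fixed} is locally trivial, with the contractible fibre $(H_1/K_1)^L$. Its total space is contractible, and hence so is its base.

By \cite{Illman}, $M$ is a $G$-CW-complex with compact stabilisers. Induction over its cells now gives a continuous $G$-map $M\to G/H$. We make this map smooth by applying equivariant smooth approximation (Theorem VI.4.2 in \cite{Bredon}) successively on the slices of a locally finite cover by tubes. By equivariance it is a submersion, and its fibre $N$ over $eH$ satisfies $M=G\times_HN$.

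For $n\in N$, the compact group $(G_0)_n$ normalises $K$. By maximality of $K$ it lies in $K$, and so equals $K_n$. Any point of $M$ has the form $m=g^{-1}n$, with $g\in G_0$ and $n\in N$. If $(G_0)_m=g^{-1}K_ng$ lies in $K$, then $gK\in(G_0/K)^{K_n}$. This manifold is connected, and the centraliser of $K_n$ in $G_0$ has open orbits on it. So $g=zk$, with $z$ in this centraliser and $k\in K$, and $(G_0)_m=K_{k^{-1}n}$. We conclude that $K_M=\bigcap_{n\in N}K_n$.
\end{proof}

In particular, the action is properly trivial if and only if the connected group $K/K_M$ is trivial. Since $T$ is a maximal torus in $K/K_M$, this is equivalent to $r=0$.

The torus $T$ need not act on $M$ compatibly with $G$, but it does act on the bundle of flag manifolds
\[
\pi\colon Q:=G\times_BN\to M.
\]
The fibre is $H/B=K/T_K$, so $Q$ is connected. Write $g(t)$ for the action by $g\in G$ on $t\in T$. The formula
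\begin{equation}\label{eq:Taction}
t\cdot[g,n]:=[g,\,g^{-1}(t)\,n]
\end{equation}
is well-defined, because $b^{-1}(t)\,b^{-1}n=b^{-1}tn$ for $b\in B$. It defines an effective action by $T$ on $Q$, which combines with the action by $G$ to a proper action by $T\rtimes G$. The map $q\circ\pi$ factors through a proper map $Q/T\to Z$.

Fix a complete, $T\rtimes G$-invariant Riemannian metric on $Q$. For $\xi\in\kt$, let $\xi^Q$ be the vector field with flow $\exp(s\xi)$. Let $\widetilde T$ be the finite cover of $T$ defined by the lattice $2\pi_1(T)\subset\kt$.

\begin{lemma}\label{lem:flag}
There is a $\widetilde T\rtimes G$-equivariant $\Spinc$-structure on $Q$ such that
\begin{enumerate}
\item $\pi_*[\dirac_Q]=[\dirac_M]\in K^G_\bullet(M)$;
\item if $\xi^Q(x)=0$, then $\exp(\R\xi)$ acts trivially on the fibre at $x$ of the determinant line bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
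The positive roots define an $H$-invariant complex structure on $H/B$. Together with the $\Spin$-structure on $M$, this gives a $G$-equivariant $\Spinc$-structure on $Q$. By multiplicativity of Dirac classes (see \cite{CS}), $[\dirac_Q]$ is the Kasparov product of the class of the fibrewise Dolbeault operator with $[\dirac_M]$. The cohomology $H^{0,\bullet}(K/T_K)$ consists of the constants. So the index of that family is the trivial equivariant line bundle on $M$, and the first point follows.

The determinant line bundle is the pullback of a $G$-equivariant line bundle along $Q\to G/B$. This map is $T$-invariant by \eqref{eq:Taction}. So $T\rtimes G$ acts on the pullback, and the second point holds.

The $\Spinc$-structure is a double cover of the fibre product of the oriented orthonormal frame bundle and the determinant circle bundle. The action by the simply connected group $\kt$ on this fibre product lifts uniquely to the double cover. By uniqueness, the lift is compatible with $G$. Elements of $\pi_1(T)$ act by deck transformations, so $2\pi_1(T)$ acts trivially.
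\end{proof}

\section{A family of deformed Dirac operators}\label{sec:deform}

In this section we assume that $r\geq1$. Let $\cS\to Q$ be the spinor bundle, with a $\widetilde T\rtimes G$-invariant $\Spinc$-connection $\nabla$. The Clifford action satisfies $c(v)^2=-|v|^2$. For $\xi\in\kt$, consider Witten's deformation
\[
D_\xi:=\dirac_Q+ic(\xi^Q).
\]
Since $Q$ is complete, $D_\xi$ is essentially self-adjoint on $C_c^\infty(\cS)$. One has $gD_\xi g^{-1}=D_{g(\xi)}$ for $g\in G$.

For a weight $\chi\in\kt^*$ of $\widetilde T$, let $\cH_\chi\subset L^2(\cS)$ be the subspace on which the Lie derivatives are $\cL_\xi=i\chi(\xi)$. The operators $D_\xi$ preserve these subspaces, and $G$ permutes them. Fix any norm on $\kt$.

\begin{lemma}\label{lem:estimate}
For every compact set $C\subset Q$ there are $a,a'>0$ with the following property. If $\chi(\xi)\geq0$, and $\psi\in\cH_\chi$ is smooth and supported in $C$, then
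\[
\|D_\xi\psi\|^2\geq(a|\xi|-a')\|\psi\|^2.
\]
\end{lemma}

\begin{proof}
We estimate $D_{s\xi}$ for $|\xi|=1$ and $s\geq0$. Write $v=\xi^Q$, let $A=\nabla v$, which is a skew-symmetric endomorphism of $TQ$, and set
\[
\sigma(A):=\tfrac14\sum_jc(e_j)c(Ae_j)
\]
for a local orthonormal frame $\{e_j\}$. This is the action by $A$ in the spin representation. Choosing the $e_j$ to be eigenvectors of $|A|=(A^*A)^{1/2}$, one sees that $\|\sigma(A)\|\leq\frac14\tr|A|$ at every point.

The operator $\mu:=\nabla_v-\cL_\xi$ is an endomorphism of $\cS$. At a zero of $v$, it is the infinitesimal action by $\xi$ on the fibre. By the second point of Lemma \ref{lem:flag}, it equals $\sigma(A)$ there. Since $\dirac_Qc(v)+c(v)\dirac_Q=4\sigma(A)-2\nabla_v$, we have on $\cH_\chi$
\begin{equation}\label{eq:square}
D_{s\xi}^2=\dirac_Q^2+s^2|v|^2+sR+2s\chi(\xi),\qquad R:=i(4\sigma(A)-2\mu).
\end{equation}
At the zeroes of $v$, one has $\|R\|\leq\frac12\tr|A|$.

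For $\delta>0$, consider the smooth vector field
\[
w:=\tfrac34(A^*A+\delta^2)^{-1/2}A^*v.
\]
Then $|w|\leq\frac34|v|$. At a zero of $v$,
\[
\dv w=\tfrac34\tr\bigl((A^*A+\delta^2)^{-1/2}A^*A\bigr)\geq\tfrac34(\tr|A|-\delta\dim Q).
\]
A nonzero Killing field on a connected manifold cannot vanish together with its derivative. So $\tr|A|$ has a positive lower bound on the compact set of pairs $(x,\xi)$ with $x\in C$, $|\xi|=1$ and $\xi^Q(x)=0$. Fix $\delta$ so small that the continuous function $\dv w-\|R\|$ is positive on this set. By compactness, there are then $a,b>0$ such that
\begin{equation}\label{eq:pointwise}
\dv w-\|R\|+b|v|^2\geq a
\end{equation}
on $C$, for all unit vectors $\xi$.

Integration by parts gives
\[
s\int_Q(\dv w)|\psi|^2=-2s\operatorname{Re}(\nabla_w\psi,\psi)\leq\|\nabla\psi\|^2+\tfrac9{16}s^2\int_Q|v|^2|\psi|^2.
\]
By the Lichnerowicz formula, $\|\dirac_Q\psi\|^2\geq\|\nabla\psi\|^2-\kappa\|\psi\|^2$, with $\kappa$ depending only on $C$. Hence \eqref{eq:square} implies that
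\[
\|D_{s\xi}\psi\|^2\geq\int_Q\Bigl(\tfrac7{16}s^2|v|^2+s(\dv w-\|R\|)-\kappa\Bigr)|\psi|^2.
\]
For $s\geq16b/7$, this is at least $(as-\kappa)\|\psi\|^2$ by \eqref{eq:pointwise}. Smaller values of $s$ are covered by taking $a'$ large.
\end{proof}

A class in $KK^G(\cB,\cB')$ is called a \emph{weak equivalence} if its restriction to every compact subgroup is invertible. We need the following result of Meyer and Nest.

\begin{theorem}[Sections 4 and 7 of \cite{MN}]\label{thm:MN}
If $\cA$ is a proper $G$-$C^*$-algebra, then every weak equivalence in $KK^G(\cB,\cB')$ induces an isomorphism $KK^G_\bullet(\cA,\cB)\cong KK^G_\bullet(\cA,\cB')$. In particular, weak equivalences between proper $G$-$C^*$-algebras are invertible. (All algebras are separable.)
\end{theorem}

\begin{proposition}\label{prop:divisible}
One has $q_*[\dirac_M]=\varepsilon_*y$ for some $y\in KK^G_\bullet(C_0(Z),C_0(\kt))$.
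\end{proposition}

\begin{proof}
By Lemma \ref{lem:flag}, it is enough to prove the corresponding claim for the image of $[\dirac_Q]$ in $K^G_\bullet(Q/T)$. Let $\Xi\subset\kt^*$ be the weight lattice of $\widetilde T$, and consider the locally compact $G$-space
\[
\Sigma:=\{(\chi,\xi)\in\Xi\times\kt;\ \chi(\xi)\geq0\}.
\]
The continuous sections vanishing at infinity of the field $(\chi,\xi)\mapsto\cH_\chi$ form a $G$-equivariant Hilbert $C_0(\Sigma)$-module, on which $C_0(Q/T)$ acts. The operators $D_\xi$ have a common core, on which they depend continuously on $\xi$. So their resolvents are strongly continuous, and they define a $G$-invariant, regular, self-adjoint operator on this module.

Let $f\in C_c^\infty(Q)$ be $T$-invariant. Then $[D_\xi,f]=c(df)$ is bounded independently of $\xi$. Set $F_\xi:=f(D_\xi\pm i)^{-1}$. We claim that
\[
(\chi,\xi)\mapsto F_\xi|_{\cH_\chi}
\]
is a norm-continuous family of compact operators that vanishes at infinity on $\Sigma$.

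First let $\xi$ range over a bounded set. By the elliptic estimate and Rellich's lemma, the operators $F_\xi$ map the unit ball into one compact subset of $L^2(\cS)$. So $F_\xi$ is compact, and its norm on $\cH_\chi$ tends to zero as $\chi\to\infty$, uniformly in these $\xi$. Also, $F_\xi$ is a uniform limit of families $PF_\xi$, with $P$ a projection of finite rank. These are norm-continuous, because $F_\xi^*$ is strongly continuous.

Next, $\|D_\xi F_\xi\|\leq\|f\|_\infty+\|df\|_\infty$ for all $\xi$. Apply Lemma \ref{lem:estimate} to a $T$-invariant compact neighbourhood of the support of $f$. By approximation, the estimate holds for all elements of $F_\xi\cH_\chi$. Hence the norm of $F_\xi$ on $\cH_\chi$ is $O(|\xi|^{-1/2})$ as $\xi\to\infty$, uniformly for $(\chi,\xi)\in\Sigma$. This proves the claim.

We therefore have an unbounded Kasparov cycle \cite{BJ}, and a class
\[
y_\Sigma\in KK^G_\bullet(C_0(Q/T),C_0(\Sigma)).
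\]
Restriction to $\xi=0$ is a representation of $C_0(\Sigma)$ by compact operators on $\ell^2(\Xi)$, and defines $\theta\in KK^G(C_0(\Sigma),\C)$. The product of $y_\Sigma$ and $\theta$ is represented by $D_0=\dirac_Q$ on $\bigoplus_\chi\cH_\chi=L^2(\cS)$.

Finally, write $\Sigma=\kt\sqcup\Sigma'$, where $\Sigma'$ is the part with $\chi\neq0$. If $L<G$ is compact, an $L$-invariant inner product on $\kt$ gives an $L$-equivariant homeomorphism
\[
\Sigma'\cong\{(\chi,\xi);\ \chi\neq0,\ \chi(\xi)=0\}\times[0,\infty).
\]
So $C_0(\Sigma')$ is $L$-equivariantly contractible. By Theorem \ref{thm:MN}, the component of $y_\Sigma$ over $\Sigma'$ is zero. On the remaining summand $C_0(\kt)$, the class $\theta$ equals $\varepsilon$.
\end{proof}

\section{The Euler class}\label{sec:euler}

Let $r\geq1$, and let $\Delta<\GL(r,\Z)$ act on $\kt=\R^r$ and on $T=\R^r/\Z^r$. The groups
\[
h^\bullet(X):=K^\bullet_\Delta(X\times\kt)=\mathcal{R}KK^\Delta_\bullet(X;C_0(X),C_0(X\times\kt))
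\]
form a cohomology theory on finite $\Delta$-complexes, with $h^\bullet(\Delta/L)=K^\bullet_L(\kt)$. The class $e_X\in h^0(X)$ is natural in $X$.

Let $\cP$ be the space of inner products on $\kt$. It is a universal proper $\Delta$-space. If a Lie group acts properly on a manifold, and acts on $\kt$ through $\Delta$, then an invariant metric on the trivial bundle with fibre $\kt$ is an equivariant map from that manifold to $\cP$.

\begin{proposition}\label{prop:order}
Consider an action of rank $r$ with $\Delta_M<\Delta$. Suppose there is a $G$-equivariant map from $M$ to a finite $\Delta$-complex $X$ with $ne_X=0$. Then $n\,q_*[\dirac_M]=0$.
\end{proposition}

\begin{proof}
Write $\cA=C_0(Z)$ and $\cV=C_0(\kt)$. We use $\otimes$ for exterior products and $\circ$ for composition in $KK^G$. By Proposition \ref{prop:divisible}, the class $x:=q_*[\dirac_M]$ equals $\varepsilon\circ y$.

The map $M\to X$ is $G_0$-invariant, so it factors through $Z$. The pullback of $e_X$ to $Z$ is $(1_{\cA\otimes\cV}\otimes\varepsilon)\circ\beta_Z$, where the Thom class $\beta_Z\in KK^G(\cA,\cA\otimes\cV\otimes\cV)$ is invertible. Hence $n(1_{\cA\otimes\cV}\otimes\varepsilon)=0$.

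The two maps
\begin{equation}\label{eq:embeddings}
\kt^2\to\kt^3,\qquad(\xi,\eta)\mapsto(0,\xi,\eta)\quad\text{and}\quad(\xi,\eta)\mapsto(\xi,\eta,0),
\end{equation}
are linearly homotopic through equivariant linear embeddings. Therefore
\[
x\otimes1_{\cV\otimes\cV}
=(1_{\cV\otimes\cV}\otimes\varepsilon)\circ(y\otimes1_{\cV\otimes\cV})
=(y\otimes1_\cV)\circ(1_{\cA\otimes\cV}\otimes\varepsilon),
\]
and so $nx\otimes1_{\cV\otimes\cV}=0$.

It remains to cancel $\cV\otimes\cV$. The Dolbeault operator on $T^*\cP$ is a $\GL(\kt)$-equivariant weak equivalence from $C_0(T^*\cP)$ to $\C$ (see Section 5 of \cite{Kas88}). Compose it with the inverse Thom class of $T^*\cP\times\kt_\C$, and pull back to $G$. This gives a weak equivalence $b\in KK^G(\cB,\C)$, where $\cB=\cV\otimes\cV\otimes C_0(T^*\cP)$. Now
\[
nx\circ(1_\cA\otimes b)=b\circ(nx\otimes1_\cB)=0,
\]
and $1_\cA\otimes b$ is invertible by Theorem \ref{thm:MN}.
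\end{proof}

We will use the following standard fact twice.
\begin{itemize}
\item[$(*)$] Let $R\subset\Q$ be a subring. Suppose that a map of finite $\Delta$-complexes is an $R$-homology isomorphism on the fixed point sets of all finite subgroups. Then it induces an isomorphism in every $\Delta$-homology or $\Delta$-cohomology theory, after tensoring with $R$.
\end{itemize}
Indeed, such a map is a chain homotopy equivalence on cellular $R$-chains over the orbit category, so the Atiyah--Hirzebruch spectral sequences are isomorphic.

\begin{lemma}\label{lem:sullivan}
Let $X$ be a finite $\Delta$-complex, and let $m\geq2$ be coprime to the orders of its stabilisers. Let $F\subset T\setminus\{0\}$ be a $\Delta$-invariant set of $m$-torsion points, with permutation representation $\C F$. Then $[\C F]\cdot e_X$ is annihilated by a power of $m$.
\end{lemma}

\begin{proof}
Let $L$ be a subgroup with $X^L\neq\emptyset$. For $t\in T^L$, the element $|L|t=\sum_{l\in L}l(t)$ lies in the image of the norm map $T\to T^L$, which is connected. So $|L|$ annihilates $\pi_0(T^L)$, and multiplication by $m$ is a $\Z[1/m]$-homology isomorphism on $T^L$. By $(*)$, the map $1\times m$ induces an automorphism of $h^0(X\times T)[1/m]$.

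Define $i,j\colon X\times F\to X\times T$ by $i(x,t)=(x,t)$ and $j(x,t)=(x,0)$. These maps have the same composition with $1\times m$. So $i^*=j^*$ after inverting $m$.

By cocompactness, there is an invariant metric on $X\times\kt\to X$ whose unit disc bundle embeds in $X\times T$ and misses $X\times F$. The map $(x,\xi+\sqrt{-1}\,\eta)\mapsto(x,\exp\eta,\xi)$ identifies the set $\{|\eta|<1\}\subset X\times\kt_\C$ with an open subset of $X\times T\times\kt$. The Thom class $\beta_X$ is supported on the zero section, so it extends by zero to a class $u\in h^0(X\times T)$. By construction, $i^*u=0$ and $j^*u=e_{X\times F}$. So $e_{X\times F}$ is annihilated by a power of $m$. Its transfer along the finite covering $X\times F\to X$ is $[\C F]\cdot e_X$.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $X$ be a finite $\Delta$-complex.
\begin{enumerate}
\item If $\Delta$ acts trivially on $(\Z/6)^r$, then $e_X=0$.
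\item If every element of finite order in $\Delta$ has eigenvalue $1$, then $e_X$ has finite order.
\item If $\Delta$ acts freely on $X$, then $e_X$ has finite order, and $(p-1)\mid r$ for every prime $p$ dividing this order.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $\Delta$ is torsion-free by Minkowski's lemma. Apply Lemma \ref{lem:sullivan} for $m=2$ and $m=3$, with $F$ a single point of order $m$. Then $e_X$ is annihilated both by a power of $2$ and by a power of $3$.

In the other two cases, let $F$ consist of all nonzero $m$-torsion points. In the second case, take $m$ to be a large prime. Every element of finite order fixes a circle in $T$, and hence a point of $F$. So the character of $\C F$ has no zeroes on any finite subgroup $L$, and $[\C F]$ is a unit in the rationalised representation ring of $L$. By induction over cells, multiplication by $[\C F]$ is bijective on $h^\bullet(X)\otimes\Q$. Lemma \ref{lem:sullivan} gives the claim.

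In the third case, any $m\geq2$ is allowed. The same induction shows that $[\C F]$ acts bijectively after inverting $|F|=m^r-1$. So $e_X$ is annihilated by a power of $m(m^r-1)$. If $(p-1)\nmid r$, then this number is coprime to $p$ when $m$ is a primitive root modulo $p$.
\end{proof}

We now turn to the converse of Proposition \ref{prop:order}. For every real equivariant vector bundle $U$ with an invariant metric, the bundle $U^4=U_\C\oplus U_\C$ has an equivariant special unitary structure. It therefore has an equivariant $\Spin$-structure, with spinor bundle $\bigwedge^\bullet(U_\C\oplus U_\C)$.

\begin{proposition}\label{prop:realise}
Let $X$ be a proper, cocompact $\Delta$-manifold with $ne_X\neq0$. Then there is a cocompact action of rank $r$, with $\Delta_M<\Delta$ and with an equivariant map $M\to X$, such that $n\cdot\ind_G(\dirac_M)\neq0$. If $\Delta$ acts freely on $X$, one can take $\pi_0(G)$ to be torsion-free.
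\end{proposition}

\begin{proof}
\emph{Step 1.} Passing to a suitable component of $X$ and its stabiliser, we may assume that $X$ is connected. Let $Y\to X$ be the sphere bundle of $(TX\oplus\kt)^3\oplus\R$. Then $Y$ is connected. Since $Y\to X$ has an equivariant section, $ne_Y\neq0$. The bundle $W:=TY\oplus\kt$ satisfies $W\oplus\R\cong(TX\oplus\kt)^4\oplus\R$, so it has even rank and an equivariant $\Spin$-structure. Let $D_Y$ be an invariant Dirac operator on $Y$ acting on the spinor bundle of $W$.

The symbol class $\sigma_Y\in K^0_\Delta(TY)$ of $D_Y$ is the restriction of the Thom class $\tau_W$. Restrict the class $\tau_W\beta_Y\in K^0_\Delta(TY\oplus\kt^3)$ along the two maps \eqref{eq:embeddings}. This yields
\[
\sigma_Y\beta_Y=\tau_We_Y.
\]
By the Thom isomorphism, $\sigma_Y$ and $e_Y$ have the same order. Poincar\'e duality $K^0_\Delta(TY)\cong K_0^\Delta(Y)$ maps the symbol class of an elliptic operator to its $K$-homology class (Section 4 of \cite{Kas16}). Hence $n[D_Y]\neq0$.

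\emph{Step 2.} We change the group, so that this class is detected by an index. Triangulate $Y$ equivariantly. Leary's equivariant Kan--Thurston theorem \cite{Leary} provides
\begin{itemize}
\item a discrete group $\Gamma$, acting properly and cocompactly on a CAT(0) cubical complex $E$, which is a universal proper $\Gamma$-space;
\item a surjection $\Gamma\to\Delta$, whose kernel $\Pi$ acts freely on $E$;
\item a $\Delta$-map $t\colon E/\Pi\to Y$ that is an integral homology isomorphism on all fixed point sets.
\end{itemize}
If $\Delta$ acts freely on $X$, then $\Gamma$ acts freely on $E$, and is therefore torsion-free.

Bordism of proper, cocompact $\Delta$-manifolds $Y'$ with an equivariant $\Spin$-structure on $TY'\oplus\kt$ is a $\Delta$-homology theory. (The Mayer--Vietoris property only requires cutting along regular level sets of invariant functions.) By $(*)$, the identity map of $Y$ is bordant to $t\circ f$, for such a manifold $Y'$ and a $\Delta$-map $f\colon Y'\to E/\Pi$. Bordism invariance of Dirac classes gives $t_*f_*[D_{Y'}]=[D_Y]$. So $nf_*[D_{Y'}]\neq0$.

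Let $\widetilde Y\to Y'$ be the pullback of the covering $E\to E/\Pi$. Under the isomorphism $K_0^\Delta(E/\Pi)\cong K_0^\Gamma(E)$, the class $f_*[D_{Y'}]$ corresponds to the image of $[D_{\widetilde Y}]$. The group $\Gamma$ has the Haagerup property \cite{NR}, so its assembly map is an isomorphism \cite{HK}. Hence $n\cdot\ind_\Gamma(D_{\widetilde Y})\neq0$. This index is a finite sum, over the orbits of components of $\widetilde Y$, of indices induced from their stabilisers. So there is a component $Y_1$, with stabiliser $\Gamma_1$, such that $n\cdot\ind_{\Gamma_1}(D_{Y_1})\neq0$.

\emph{Step 3.} Let $G:=T\rtimes\Gamma_1$ act on $M:=T\times Y_1$, with $T$ translating the first factor and $\Gamma_1$ acting diagonally. This action is proper and cocompact, has rank $r$ and monodromy in $\Delta$, and $M$ maps equivariantly to $X$. The bundle $TM$ is the pullback of $\kt\oplus TY_1$, and inherits its metric and $\Spin$-structure. On $T$-invariant spinors, $\dirac_M$ is an operator on $Y_1$ with the same principal symbol as $D_{Y_1}$. So the quotient map $C^*_rG\to C^*_r\Gamma_1$, which exists because $T$ is compact, sends $\ind_G(\dirac_M)$ to $\ind_{\Gamma_1}(D_{Y_1})$.
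\end{proof}

\section{Proofs of the results}

For a cocompact action, naturality of the assembly map gives
\begin{equation}\label{eq:natural}
\ind_G(\dirac_M)=\ind_G\bigl(q_*[\dirac_M]\bigr).
\end{equation}
We start with the cases in which there is an invariant direction.

\begin{lemma}\label{lem:direction}
If $\Delta_M$ fixes a nonzero vector in $\kt$, then $q_*[\dirac_M]=0\in K^G_\bullet(Z)$. This is the case if $K/K_M$ is nonabelian.
\end{lemma}

\begin{proof}
Restriction to a fixed ray factors $\varepsilon$ through the equivariantly contractible algebra $C_0([0,\infty))$. Now apply Proposition \ref{prop:divisible}. If $K/K_M$ is nonabelian, the sum of its positive coroots is a nonzero element of $\kt$ fixed by $B$.
\end{proof}

\medskip\noindent
\emph{Proof of Theorems \ref{thm:virtual} and \ref{thm:local}.}
The first claim in Theorem \ref{thm:local} is Proposition \ref{prop:divisible}. Passing from $G$ to $G'$ does not change $N$, $T$ or $Z$, and preserves cocompactness. So by \eqref{eq:natural}, it remains to show that $q_*[\dirac_M]=0$ if $G=G'$.

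By Lemma \ref{lem:direction}, we may assume that $K/K_M=T$. The map $\pi_1(G_0)=\pi_1(K)\to\pi_1(T)$ is then equivariant, with finite cokernel. Its image is a lattice $\Lambda\subset\kt$, and $G$ acts trivially on $\Lambda/6\Lambda$. The results of Section \ref{sec:euler} apply with any invariant lattice in $\kt$, and we use $\Lambda$. Let
\[
\Delta:=\ker\bigl(\GL(\Lambda)\to\GL(\Lambda/6\Lambda)\bigr).
\]
This is a torsion-free arithmetic group. So by \cite{BS}, the space $\cP$ is equivariantly homotopy equivalent to a finite $\Delta$-complex $X$. We obtain an equivariant map $M\to\cP\to X$. By Lemma \ref{lem:torsion} one has $e_X=0$, and Proposition \ref{prop:order} completes the proof.
\hfill$\square$

\medskip\noindent
\emph{Proof of Theorem \ref{thm:exact}.}
For a cocompact action, the image of $M\to\cP$ lies in a finite $\Delta$-subcomplex of a triangulation of $\cP$. So the second condition implies the first, by Proposition \ref{prop:order} and \eqref{eq:natural}.

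Conversely, suppose that $ne_X\neq0$ for a finite $\Delta$-complex $X$, and choose an equivariant map $X\to\cP$. Take a smooth invariant function $\cP\to[0,\infty)$ that is proper on $\cP/\Delta$. The image of $X$ lies in the sublevel set of some regular value. The double $X'$ of this set is a proper, cocompact $\Delta$-manifold to which $X$ maps, so $ne_{X'}\neq0$. By Proposition \ref{prop:realise}, the first condition fails.
\hfill$\square$

\medskip\noindent
\emph{Proof of Corollary \ref{cor:explicit}.}
The first two cases of the first point are Lemma \ref{lem:direction}. In the third case, take $\Delta=\Delta_M$ and let $X$ be a point. Then $e_X$ has finite order by Lemma \ref{lem:torsion}. The group $K^0_\Delta(\kt)$ is torsion-free, because it is the $K$-theory of the finite-dimensional graded complex $C^*$-algebra $\operatorname{Cl}(\kt)\rtimes\Delta$. So $e_X=0$, and Proposition \ref{prop:order} applies.

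The first claim in the second point follows from Lemma \ref{lem:torsion} and Proposition \ref{prop:order}, with $X\subset\cP$ as in the previous proof. For the other claim, let a finite group $\Gamma$ act on a torus $T$ by automorphisms. Let $T\rtimes\Gamma$ act on the flat torus $T^4=T\times T\times T\times T$ diagonally, with the $\Spin$-structure defined by $\kt^4=\kt_\C\oplus\kt_\C$. The harmonic spinors are constant, so the character of the index at $\gamma\in\Gamma$ is
\begin{equation}\label{eq:character}
\ind_{T\rtimes\Gamma}(\dirac_{T^4})(\gamma)=\det(1-\gamma|_\kt)^2.
\end{equation}
If $\gamma$ does not have eigenvalue $1$, this is nonzero, and the index has infinite order. Take $\Gamma=\langle\gamma\rangle$.

For the third point, suppose that $\pi_0(G)$ is torsion-free. Then it acts freely and properly on $M/G_0$. The associated principal $\Delta_M$-bundle over the compact space $M/G$ is classified by a map to a finite subcomplex of the classifying space of $\Delta_M$. So $M$ maps equivariantly to a free finite $\Delta_M$-complex. Lemma \ref{lem:torsion} and Proposition \ref{prop:order} give the restriction on the order.

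Now let $r=k(p-1)$, let $\zeta=e^{2\pi i/p}$, and let $\Delta=\langle\zeta\rangle$ act on $\Z[\zeta]^k\cong\Z^r$. It acts freely on the unit sphere $X\subset\kt_\C^{j+1}$, for $j\geq1$. Let $\lambda=\sum_l(-1)^l[\bigwedge^l\kt_\C]$, in the representation ring $R(\Delta)$. The restriction of $e_X$ to $X\times\{0\}$ is
\[
\lambda\in K^0_\Delta(X)=R(\Delta)/(\lambda^{j+1}).
\]
Evaluation of characters at $\zeta$ maps it to $p^k\in\Z[\zeta]/(p^{k(j+1)})$, which has order $p^{kj}$. So the order $d$ of $e_X$, which is finite, is divisible by $p^j$. Apply Proposition \ref{prop:realise} with $n=d/p$. The resulting index is not annihilated by $d/p$, but it is annihilated by $d$, by Proposition \ref{prop:order}. Hence its order is divisible by $p^j$.
\hfill$\square$

\medskip\noindent
\emph{Proof of Corollary \ref{cor:almost}.}
Write $\Gamma=\pi_0(G)$. Suppose that the eigenvalue condition holds, and consider a cocompact, properly nontrivial action. If $K/K_M$ is abelian, then $\pi_1(T)\otimes\Q$ is a nonzero quotient of $\pi_1(G_0)\otimes\Q$, so every element of the finite group $\Delta_M$ has eigenvalue $1$. Whether $K/K_M$ is abelian or not, the index vanishes by the first point of Corollary \ref{cor:explicit}.

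Conversely, suppose that $\gamma\in\Gamma$ does not have eigenvalue $1$ on an irreducible summand $V$. We may assume that $L\cap G_0=K$, so that $L/K=\Gamma$. The projection onto $V$ defines an $L$-equivariant surjection from $K$ onto a torus $T$ with $\pi_1(T)\otimes\Q=V$. The quotient of $L$ by its kernel is an extension of $\Gamma$ by $T$. The class of this extension is annihilated by $|\Gamma|$, so its pushout along the map $|\Gamma|\colon T\to T$ splits. We obtain a surjection $L\to T\rtimes\Gamma$.

The action by $G$ on $M:=G\times_LT^4$ is cocompact and properly nontrivial, and $M$ has an equivariant $\Spin$-structure because $G/L$ does. By the induction theorem for almost connected groups in \cite{GMW}, the class $\ind_G(\dirac_M)$ is the Dirac induction of $\ind_L(\dirac_{T^4})$. The latter is nonzero by \eqref{eq:character}, and Dirac induction is injective by \cite{CEN}.
\hfill$\square$

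\medskip\noindent
\emph{Proof of Corollary \ref{cor:Ahat}.}
For the first point, we may assume that $\dim M$ is even. Give the unimodular group $G'$ the restricted Haar measure. Wang's $L^2$-index theorem (Theorem 6.12 in \cite{Wang}) states that $\hat A_{G'}(M)$ is the von Neumann trace of $\ind_{G'}(\dirac_M)$. So it is zero by Theorem \ref{thm:virtual}. If $G=\bigsqcup_jG'g_j$, then $m\mapsto\sum_j\varphi(g_j^{-1}m)$ is a cutoff function for $G'$. Hence
\[
[G:G']\,\Aav(M)=\hat A_{G'}(M)=0.
\]

For the second point, let $G$ be the group of all lifts of orientation preserving isometries of $M$ to its unique $\Spin$-structure. This Lie group acts properly and cocompactly on $M$. The preimage of $\pi_1(M_0)$ is a cocompact lattice, so $G$ is unimodular. Integrating the translates of $\varphi$ over a relatively compact fundamental domain for this lattice gives a cutoff function for the lattice. Therefore $\hat A(M_0)$ is a positive multiple of $\Aav(M)$. If it is nonzero, then the action is properly trivial by the first point.
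\hfill$\square$

\end{document}
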